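\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pe}{\mathbb P}
\newcommand{\Qu}{\mathbb Q}
\newcommand{\Ae}{\mathbb A}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\lk}[1]{\sigma\mbox{-}#1\mbox{-linked}}

\begin{document}

\title[On multiple gaps and fragments of Martin's Maximum]
{On multiple gaps, the property $Pr_k$, and fragments of Martin's Maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bagaria and Shelah proved that Martin's axiom for posets with the property
$Pr_{k+1}$ does not imply Martin's axiom for $\sigma$-$k$-linked posets. We
extend their theorem to a fragment of Martin's Maximum. The fragment implies
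$MA(Pr_{k+1})$, the forcing axioms for Y-proper posets and for stationary set
preserving posets that add no reals, the Open Coloring Axiom, the P-ideal
Dichotomy, Baumgartner's axiom, and Martin's axiom for the ccc posets in which
compatibility is determined by pairs. Relative to a supercompact cardinal, it
is consistent with the failure of $MA(\lk{k})$. It is maximal, in that adding
$MA(\lk{k})$ to it gives the full Martin's Maximum. We also obtain a ccc
version, with a large continuum and without large cardinals.
\end{abstract}

\maketitle

How much of a forcing axiom can hold while Martin's axiom fails for a
$\sigma$-linked poset? The first form of this question, raised by Bagaria
\cite{Ba}, was whether $MA(\sigma\mbox{-centered})$ together with the
speciality of all Aronszajn trees yields $MA(\sigma\mbox{-linked})$. Bagaria
and Shelah \cite{BS} showed that it does not. They isolated a chain condition
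$Pr_k$, enjoyed by the $k$-Knaster posets and by the posets that specialize
Aronszajn trees, and proved for each $k\geq 2$ that $MA_{<\theta}(Pr_{k+1})$ is
consistent with the failure of $MA(\lk{k})$. See also Yorioka \cite{Yo} and the
survey \cite{Ba2}.

Other strong fragments of forcing axioms are known not to imply $MA$.
Chodounsk\'y and Zapletal \cite{CZ} forced the forcing axiom for Y-proper
posets, which gives $MA(\sigma\mbox{-centered})$ and the P-ideal Dichotomy
($PID$). In their model the Open Coloring Axiom ($OCA$) fails, and so does $MA$
for the measure algebra, which has $Pr_k$ for all $k$. The method of forcing
with a coherent Suslin tree \cite{LT} gives models of $OCA$ and $PID$, but
$MA(\sigma\mbox{-centered})$ fails in them. Peng showed that $MA$ follows
neither from its restriction to powerfully ccc posets \cite{Pe1}, nor from
$MA(\mbox{Knaster})$ plus the assertion $\mathcal K_2$ that every ccc partition
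of the pairs of $\omega_1$ has an uncountable homogeneous set \cite{Pe2}. In
both of his models $MA(\sigma\mbox{-linked})$ holds.

We take the Bagaria--Shelah theorem up to the level of Martin's Maximum
($MM$). For $3\leq n\leq\omega$, let $MM_n$ be the forcing axiom for the posets
that preserve stationary subsets of $\omega_1$ and preserve $n$-gaps
(Definition \ref{gap}). We prove that $MM_n$ implies $MA(Pr_n)$, the Y-proper
forcing axiom, $OCA$, $PID$, Baumgartner's axiom, the Mapping and Strong
Reflection Principles, and $\mathcal K_2$ (Theorem \ref{consequences}).
Nevertheless, if there is a supercompact cardinal, then $MM_n$ holds in a
forcing extension in which $MA(\lk{k})$ fails for all $2\leq k<n$ (Theorem
\ref{main}). Nothing can be added to the class of posets: under $MM_n$, no other
poset satisfies the forcing axiom below each of its conditions. Moreover, for
each $2\leq k<n$,
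$$MM\ \Longleftrightarrow\ MM_n+MA(\lk{k}).$$
Theorem \ref{ccc} is the corresponding result for ccc extensions. Its case
$n=k+1$ contains the consistency result of \cite{BS}.

In place of the generic hypergraph of \cite{BS} we use a multiple gap, in the
sense of Avil\'es and Todor\v{c}evi\'c \cite{AT}, generated by a single
well-ordered chain. The chain is what makes the gap survive limit stages of
non-ccc iterations. Relativizing a forcing axiom to an object that is to be
preserved is a familiar idea in the case of Suslin trees \cite{LT,Mi}. Our
limit argument follows the pattern of the preservation theorems in \cite{Sh},
and our use of $Pr_n$ follows \cite{BS}. The alternative of either forcing with
a ccc poset or adding an uncountable antichain to it goes back at least to
\cite{ARS}.

\section{Preliminaries}

Stronger conditions are smaller. A \emph{cone} of a poset $\Pe$ is the set of
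extensions of one condition. A poset is \emph{$\sigma$-$k$-linked} (called
$k$-linked in \cite{BS}) if it is a countable union of sets in each of which any
$k$ conditions have a common lower bound. It is \emph{binary} if every finite
set of pairwise compatible conditions has a common lower bound. The finite
cliques of a graph, ordered by $\supseteq$, form a binary poset. The usual
poset for specializing an Aronszajn tree is also binary.

Following \cite{BS}, $\Pe$ has the property $Pr_k$, for $2\leq k<\omega$, if
for every sequence $\langle p_\xi:\xi<\omega_1\rangle$ in $\Pe$ there are
pairwise disjoint finite sets $u_\zeta\subseteq\omega_1$, for $\zeta<\omega_1$,
with the following property: for any distinct $\zeta_0,\ldots,\zeta_{k-1}$ there
are $\xi_i\in u_{\zeta_i}$ such that $\{p_{\xi_i}:i<k\}$ has a common lower
bound. We write $Pr_\omega$ for ``$Pr_k$ for all finite $k\geq 2$''. Then
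$$\lk{k}\Rightarrow k\mbox{-Knaster}\Rightarrow Pr_k\Rightarrow\mbox{ccc},
\qquad Pr_{k+1}\Rightarrow Pr_k.$$

A poset $\Pe$ is \emph{Y-proper} \cite{CZ} if, for every countable
$M\prec H(\chi)$ containing $\Pe$, with $\chi$ large, and every
$p\in\Pe\cap M$, there is an $(M,\Pe)$-generic $q\leq p$ as follows: for each
$r\leq q$, some proper filter $F\in M$ on the Boolean completion $RO(\Pe)$
contains all the elements of $RO(\Pe)\cap M$ that lie above $r$. All Y-c.c.
posets, in the sense of \cite{CZ}, are ccc and Y-proper.

The \emph{forcing axiom} for $\Pe$ says that any $\aleph_1$ dense subsets of
$\Pe$ are met by a filter. For a class $\Gamma$ of ccc posets, $MA(\Gamma)$ is
the forcing axiom for all members of $\Gamma$, and $MA_{<\theta}(\Gamma)$ is
the same assertion for fewer than $\theta$ dense sets. $MM$ is the forcing
axiom for all posets that preserve stationary subsets of $\omega_1$.

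We shall use the Dushnik--Miller theorem $\omega_1\to(\omega_1,\omega)^2$, and
the following standard fact.
\begin{itemize}
\item[$(\dagger)$] If $\Pe$ is ccc, $X\subseteq\omega_1$ is uncountable, and
$p_\xi\in\Pe$ for $\xi\in X$, then some condition forces that
$\{\xi\in X:p_\xi\in\dot G\}$ is uncountable. So, if the forcing axiom holds
for all cones of $\Pe$, then there is a filter containing $p_\xi$ for
uncountably many $\xi$.
\end{itemize}
Our general reference is \cite{Je}.

\section{Gaps and the property $Pr_n$}

From now on, $3\leq n\leq\omega$, and $m$ always stands for a finite number
with $2\leq m\leq n$. Functions are identified with their graphs, and
$\subseteq^*$ is inclusion modulo a finite set.

\begin{definition}\label{gap}
An \emph{$n$-gap} is a sequence $\bar x=\langle x_\alpha:\alpha<\omega_1\rangle$
of partial functions from $\omega$ to $\omega$ such that:
\begin{enumerate}
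\item[(a)] $x_\alpha\subseteq^*x_\beta$ whenever $\alpha<\beta$.
\item[(b)] For every $m$ and every $f:\omega\to m$, there is $\alpha$ such that
$x_\alpha\cap f$ is infinite.
\end{enumerate}
A poset \emph{preserves $\bar x$} if it forces that $\bar x$ is still an
$n$-gap. It \emph{preserves $n$-gaps} if it preserves every $n$-gap of the
ground model.
\end{definition}

For finite $n$, this says that the $n$ mutually orthogonal ideals generated by
the chains $\langle x_\alpha^{-1}(i):\alpha<\omega_1\rangle$, $i<n$, form a
multiple gap in the sense of \cite{AT}.

\begin{lemma}\label{cohen}
After adding $\aleph_1$ Cohen reals there is an $n$-gap.
\end{lemma}

\begin{proof}
Fix in the ground model a $\subseteq^*$-increasing sequence
$\langle d_\alpha:\alpha<\omega_1\rangle$ of subsets of $\omega$ with each
$e_\alpha:=d_{\alpha+1}\setminus d_\alpha$ infinite. Let
$c_\alpha\in\omega^\omega$, $\alpha<\omega_1$, be the Cohen reals. We define
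$x_\alpha$ with domain $d_\alpha$. Let $x_0$ be constant, and let
$$x_{\alpha+1}=(x_\alpha\rest d_{\alpha+1})\cup(c_\alpha\rest e_\alpha).$$
At a limit $\alpha$, take $\langle\beta_s:s<\omega\rangle$ increasing and
cofinal in $\alpha$. For $j\in d_\alpha$ put $x_\alpha(j)=x_{\beta_s}(j)$, where
$s$ is least with $j\in d_{\beta_s}$, and put $x_\alpha(j)=0$ if there is no
such $s$. Then (a) holds. Every $f\in\omega^\omega$ belongs to
$V[\langle c_\beta:\beta<\alpha\rangle]$ for some $\alpha<\omega_1$. By
genericity, $c_\alpha$ agrees with $f$ at infinitely many points of $e_\alpha$,
so $x_{\alpha+1}\cap f$ is infinite.
\end{proof}

The next lemma adapts the argument of \cite{AT} that $MA$ excludes
$\aleph_1$-generated triple gaps.

\begin{lemma}\label{failure}
If there is an $n$-gap and $2\leq k<n$, then $MA(\lk{k})$ fails.
\end{lemma}

\begin{proof}
Let $\bar x$ be an $n$-gap. For finite $v\subseteq\omega_1\times\omega$ and
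$j<\omega$, let
$$S_v(j):=\{x_\alpha(j):(\alpha,l)\in v,\ l\leq j,\ j\in dom(x_\alpha)\}.$$
Let $\Qu$ consist of those $v$ with $|S_v(j)|\leq k$ for all $j$, ordered by
$\supseteq$. By (a), for each $v\in\Qu$ there is $t_v$ such that
$|S_v(j)|\leq1$ for all $j\geq t_v$. Any $k$ conditions with the same $t_v$ and
the same $S_v\rest t_v$ have their union in $\Qu$, so $\Qu$ is
$\sigma$-$k$-linked. Since $k\geq2$, we always have
$v\cup\{(\alpha,t_v)\}\in\Qu$. Thus each set
$D_\alpha:=\{v\in\Qu:\exists l\,(\alpha,l)\in v\}$ is dense.

Suppose a filter $G$ meets every $D_\alpha$. For each $j$ the set
$\bigcup_{v\in G}S_v(j)$ has at most $k$ elements, so we can choose $f(j)\leq k$
outside it. Then $f:\omega\to k+1$ has finite intersection with every
$x_\alpha$, contradicting (b).
\end{proof}

A \emph{cover} of an $n$-gap $\bar x$ is a family $\langle y_\xi:\xi\in X\rangle$
of partial functions from $\omega$ to $\omega$, where $X\subseteq\omega_1$ is
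uncountable and $x_\xi\subseteq^*y_\xi$ for all $\xi\in X$.

\begin{lemma}\label{key}
Suppose $\langle y_\xi:\xi\in X\rangle$ is a cover of an $n$-gap $\bar x$, and
$X_i\subseteq X$ is uncountable for each $i<m$. Then there is $j<\omega$ such
that $\{\xi\in X_i:y_\xi(j)=i\}$ is uncountable for every $i<m$.
\end{lemma}

\begin{proof}
If not, choose $f:\omega\to m$ so that
$C_j:=\{\xi\in X_{f(j)}:y_\xi(j)=f(j)\}$ is countable for every $j$. Given
$\alpha<\omega_1$ and $i<m$, pick $\xi\in X_i$ above $\alpha$ and outside
$\bigcup_jC_j$. There is no $j$ with $y_\xi(j)=f(j)=i$. Since
$x_\alpha\subseteq^*y_\xi$, only finitely many $j$ satisfy
$x_\alpha(j)=f(j)=i$. So $x_\alpha\cap f$ is finite for all $\alpha$, a
contradiction.
\end{proof}

\begin{lemma}\label{criterion}
Let $\bar x$ be an $n$-gap. A poset $\Pe$ is ccc and preserves $\bar x$ if and
only if:
\begin{itemize}
\item[$(\ast)$] For every $m$, every cover $\langle y_\xi:\xi\in X\rangle$ of
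$\bar x$, and all $p_\xi\in\Pe$ $(\xi\in X)$, there are $j<\omega$ and
$\xi_0,\ldots,\xi_{m-1}\in X$ such that $y_{\xi_i}(j)=i$ for all $i<m$, and
$\{p_{\xi_i}:i<m\}$ has a common lower bound.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $\Pe$ is ccc and preserves $\bar x$. By $(\dagger)$, there is a generic
$G$ for which $\{\xi\in X:p_\xi\in G\}$ is uncountable. Apply Lemma \ref{key} in
$V[G]$, taking every $X_i$ to be this set. This gives $(\ast)$.

Conversely, assume $(\ast)$. The $\xi_i$ in $(\ast)$ are necessarily distinct,
so $\Pe$ is ccc. Suppose $p$ forces that $\dot f:\omega\to m$ has finite
intersection with every $x_\xi$. Choose $p_\xi\leq p$ and a cofinite
$y_\xi\subseteq x_\xi$ such that $p_\xi\Vdash y_\xi\cap\dot f=\varnothing$. The
lower bound given by $(\ast)$ forces $\dot f(j)\neq i$ for all $i<m$, which is
absurd.
\end{proof}

\begin{lemma}\label{classes}
A poset $\Pe$ preserves $n$-gaps in each of the following cases:
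\begin{enumerate}
\item $\Pe$ adds no reals.
\item $\Pe$ has the property $Pr_n$.
\item $\Pe$ is Y-proper.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an $n$-gap $\bar x$. Case (1) is immediate.

\medskip

(2): We check $(\ast)$. Let $u_\zeta\subseteq X$, $\zeta<\omega_1$, be given by
$Pr_m$ for the conditions $p_\xi$. Passing to a subsequence, we may assume that
$\min u_\zeta\geq\zeta$. Then the functions
$z_\zeta:=\bigcap_{\xi\in u_\zeta}y_\xi$ form a cover of $\bar x$. By Lemma
\ref{key} there are $j$ and $\zeta_0,\ldots,\zeta_{m-1}$, necessarily distinct,
with $z_{\zeta_i}(j)=i$. Choose $\xi_i\in u_{\zeta_i}$ so that the $p_{\xi_i}$
have a common lower bound. Then $y_{\xi_i}(j)=i$, as required.

\medskip

(3): Let $\dot f$ be a name for a function from $\omega$ to $m$, and suppose $p$
forces that $\dot f$ has finite intersection with every $x_\alpha$. Take a
countable $M\prec H(\chi)$ containing $\Pe,p,\dot f,\bar x$, and let
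$\delta=M\cap\omega_1$. Let $q\leq p$ be as in the definition of Y-properness.
Find $r\leq q$ and $t$ such that $r$ forces $\dot f(j)\neq x_\delta(j)$ for all
$j\in dom(x_\delta)\setminus t$, and let $F\in M$ be the filter corresponding to
$r$.

For each $j$, the Boolean values $\|\dot f(j)\neq i\|$, $i<m$, have meet $0$.
Let $g(j)$ be the least $i<m$ with $\|\dot f(j)\neq i\|\notin F$. Then $g\in M$,
so $x_\alpha\cap g$ is infinite for some $\alpha<\delta$. Hence
$g(j)=x_\delta(j)$ for some $j\geq t$. But then $\|\dot f(j)\neq g(j)\|$ belongs
to $M$ and lies above $r$, so it is in $F$. This contradicts the definition of
$g$.
\end{proof}

The following observation will account for $OCA$ and for Baumgartner's axiom.

\begin{lemma}\label{open}
Let $\Pe$ be the poset of finite cliques of an open graph on a separable metric
space $Y$. If $\Pe$ is ccc, then it has the property $Pr_\omega$.
\end{lemma}

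\begin{proof}
Fix $k\geq2$ and $p_\xi\in\Pe$, $\xi<\omega_1$. We may assume that the $p_\xi$
form a $\Delta$-system with root $r$, and that the sets $p_\xi\setminus r$ have
a fixed size $N\geq1$, the case $N=0$ being trivial. Enumerate
$p_\xi\setminus r$ as a point $a_\xi\in Y^N$. Discarding countably many indices,
we may also assume that every neighbourhood of every $a_\xi$ contains
uncountably many $a_\eta$.

By $(\dagger)$, there are distinct $\xi_0,\ldots,\xi_{k-1}$ such that
$\bigcup_{i<k}p_{\xi_i}$ is a clique. As the graph is open, the $a_{\xi_i}$ have
neighbourhoods $U_i$ such that $\bigcup_{i<k}p_{\eta_i}$ is a clique whenever
$a_{\eta_i}\in U_i$ for all $i<k$. Choose pairwise disjoint finite sets
$u_\zeta$, each of which contains, for every $i<k$, some $\eta$ with
$a_\eta\in U_i$. These sets witness $Pr_k$.
\end{proof}

\section{On binary posets}

The poset of Lemma \ref{failure} for $k=2$ shows that $Pr_2$ is not enough to
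preserve $n$-gaps. For binary posets it is enough.

\begin{lemma}\label{binary}
Every binary poset with the property $Pr_2$ preserves $n$-gaps.
\end{lemma}

\begin{proof}
We check $(\ast)$. Let $m$, $\langle y_\xi:\xi\in X\rangle$ and
$\langle p_\xi:\xi\in X\rangle$ be given. Write $\xi\sim\eta$ if $p_\xi$ and
$p_\eta$ are compatible.

\begin{claim}\label{nested}
Every uncountable $Z\subseteq X$ has uncountable subsets $Z'$ and $Y$ such that,
for every finite $F\subseteq Z'$, every $\eta\in Y$ and every $j\in dom(y_\eta)$,
there is $\eta'\in Y$ with $y_{\eta'}(j)=y_\eta(j)$ and $\eta'\sim\xi$ for all
$\xi\in F$.
\end{claim}

\begin{proof}[Proof of the claim]
Apply $Pr_2$ to $\langle p_\xi:\xi\in Z\rangle$ to get sets
$u_\zeta\subseteq Z$, $\zeta<\omega_1$. We may assume that they have a fixed
size $N$, and we write $u_\zeta=\{u_\zeta(l):l<N\}$. For $t<\omega$, say that
$\zeta$ and $\zeta'$ are $t$-equivalent if
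$y_{u_\zeta(l)}\rest t=y_{u_{\zeta'}(l)}\rest t$ for all $l<N$. Remove from
$\omega_1$ all the countable equivalence classes, for all $t$, and call the
remaining set $W$. A \emph{cell} is a $t$-equivalence class of $W$, for some $t$.
There are countably many cells, each of them is uncountable, and any two are
nested or disjoint. Call a subset of $W$ \emph{dense} if it meets every cell. By
Zorn's lemma, fix a filter $\mathcal D$ on $W$ that is maximal among the filters
consisting of dense sets.

We first show that if $W=E_1\cup\dots\cup E_r$, then
\begin{equation}\label{local}
E_s\cup(W\setminus U)\in\mathcal D\quad\mbox{for some $s$ and some cell $U$.}
\end{equation}
Suppose not. We define cells $W=U_0\supseteq\dots\supseteq U_r$ and sets
$D_s\in\mathcal D$. Given $U_{s-1}$, the maximality of $\mathcal D$ yields
$D_s\in\mathcal D$ and a cell $U$ that is disjoint from
$D_s\cap(E_s\cup(W\setminus U_{s-1}))$. The non-empty set $D_s\cap U$ is
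contained in $U_{s-1}$, so $U_s:=U\cap U_{s-1}$ is a cell, and
$U_s\cap D_s\cap E_s=\varnothing$. In the end $U_r$ is disjoint from
$D_1\cap\dots\cap D_r\in\mathcal D$, a contradiction.

For $\xi\in Z$ and $l<N$, let $E(\xi,l):=\{\zeta\in W:\xi\sim u_\zeta(l)\}$. For
each $\zeta\in W$, the choice of the $u_\zeta$ ensures that the sets $E(\xi,l)$,
with $\xi\in u_\zeta$ and $l<N$, cover $W$. Apply \eqref{local} to each of these
covers. Since the $u_\zeta$ are disjoint and there are only countably many
cells, we find $l<N$ and a cell $U$ such that
$$Z':=\{\xi\in Z:E(\xi,l)\cup(W\setminus U)\in\mathcal D\}$$
is uncountable. Let $Y:=\{u_\zeta(l):\zeta\in U\}$.

Given $F$, $j$, and $\eta=u_\zeta(l)$ with $\zeta\in U$, let $U'\subseteq U$ be
the $t$-equivalence class of $\zeta$ in $W$, for a large enough $t>j$. The set
$\bigcap_{\xi\in F}(E(\xi,l)\cup(W\setminus U))$ belongs to $\mathcal D$, so it
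contains some $\zeta'\in U'$. Then $\eta':=u_{\zeta'}(l)$ is as required.
\end{proof}

Let $Z_0=X$, and for $i<m$ let $Z_{i+1}$ and $Y_i$ be the subsets of $Z_i$ given
by Claim \ref{nested}. By Lemma \ref{key}, there is $j$ such that each $Y_i$
contains some $\eta$ with $y_\eta(j)=i$. We choose $\xi_i\in Y_i$ for
$i=m-1,\ldots,0$, in this order. The elements chosen before $\xi_i$ lie in
$Z_{i+1}$. So, by the claim, we can take $\xi_i$ with $y_{\xi_i}(j)=i$ and
$\xi_i\sim\xi_{i'}$ for all $i'>i$. The conditions $p_{\xi_i}$ are pairwise
compatible, and since the poset is binary they have a common lower bound.
\end{proof}

On the other hand, if $Pr_2$ fails, then an uncountable antichain can be added
without harming any gap.

\begin{lemma}\label{antichain}
Suppose the sequence $\langle p_\xi:\xi<\omega_1\rangle$ witnesses that $\Pe$
does not have $Pr_2$. Let $\Ae$ be the set of finite $s\subseteq\omega_1$ such
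that the $p_\xi$, $\xi\in s$, are pairwise incompatible, ordered by $\supseteq$.
Then $\Ae$ is binary, is ccc, and preserves $n$-gaps.
\end{lemma}

\begin{proof}
Clearly $\Ae$ is binary. Call finite sets $w,w'\subseteq\omega_1$
\emph{orthogonal} if $p_\xi$ and $p_{\xi'}$ are incompatible for all $\xi\in w$
and $\xi'\in w'$. By hypothesis, every $\omega_1$-sequence of pairwise disjoint
finite sets has two orthogonal terms. So, by the Dushnik--Miller theorem, it has
infinitely many pairwise orthogonal terms. The $\Delta$-system lemma now shows
that $\Ae$ is ccc.

To check $(\ast)$, let $\langle y_\zeta:\zeta\in X\rangle$ be a cover of an
$n$-gap, and let $s_\zeta\in\Ae$ for $\zeta\in X$. We may assume that the
$s_\zeta$ form a $\Delta$-system with root $r$. By Lemma \ref{key}, there are
$j$ and distinct $\zeta(\eta,i)\in X$, for $\eta<\omega_1$ and $i<m$, such that
$y_{\zeta(\eta,i)}(j)=i$. The sets
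$$w_\eta:=\bigcup_{i<m}(s_{\zeta(\eta,i)}\setminus r)$$
are pairwise disjoint. Take distinct $\eta_0,\ldots,\eta_{m-1}$ with the
$w_{\eta_i}$ pairwise orthogonal. Then $\bigcup_{i<m}s_{\zeta(\eta_i,i)}\in\Ae$,
so the indices $\zeta(\eta_i,i)$ witness $(\ast)$.
\end{proof}

\begin{corollary}\label{allPr2}
Assume $MA$ for the ccc posets that preserve $n$-gaps. Then every ccc poset has
$Pr_2$, and every binary ccc poset preserves $n$-gaps.
\end{corollary}

\begin{proof}
If $\Pe$ does not have $Pr_2$, then the forcing axiom holds for all cones of the
poset $\Ae$ of Lemma \ref{antichain}. Applying $(\dagger)$ to the conditions
$\{\xi\}\in\Ae$, we get an uncountable antichain of $\Pe$. The second assertion
follows from Lemma \ref{binary}.
\end{proof}

\section{Preserving a gap at limit stages}

\begin{lemma}\label{limit}
Let $\bar x$ be an $n$-gap, and let $\langle\Pe_\nu:\nu\leq\gamma\rangle$ be a
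countable-support iteration, where $\gamma$ is $\omega$ or $\omega_1$. Suppose
that, for all $\nu<\nu'<\gamma$, the poset $\Pe_\nu$ preserves $\bar x$ and
forces that the quotient $\Pe_{\nu'}/\dot G_\nu$ is semiproper. Then
$\Pe_\gamma$ forces clause \textup{(b)} of Definition \ref{gap} for $\bar x$.
\end{lemma}

\begin{proof}
We may assume that the iterands are separative. Let $p\in\Pe_\gamma$, and let
$\dot f$ be a name for a function from $\omega$ to $m$. Take a countable
$M\prec H(\chi)$, with $\chi$ large, containing the iteration, $\bar x$, $p$ and
$\dot f$. Let $\delta=M\cap\omega_1$, and let $0=\nu_0<\nu_1<\cdots$ be cofinal
in $\min(\gamma,\delta)$. We write $G^s$ for the generic filter on $\Pe_{\nu_s}$.

We construct $q_s\in\Pe_{\nu_s}$ and $\Pe_{\nu_s}$-names $\dot p_s$ so that
$q_{s+1}\rest\nu_s=q_s$, and $q_s$ forces:
\begin{enumerate}
\item[(i)] $M[G^s]\cap\omega_1=\delta$.
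\item[(ii)] $\dot p_s\in\Pe_\gamma\cap M[G^s]$ and $\dot p_s\rest\nu_s\in G^s$.
\item[(iii)] If $s>0$, then $\dot p_s\leq\dot p_{s-1}$, and for some $j\geq s$ in
$dom(x_\delta)$ the condition $\dot p_s$ forces, over $V$, that
$\dot f(j)=x_\delta(j)$.
\end{enumerate}
Let $q_0$ be trivial and $\dot p_0=\check p$. Given $q_s$ and $\dot p_s$, work in
$V[G^s]$ with $q_s\in G^s$. If $r\in\Pe_\gamma$ and $r\rest\nu_s\in G^s$, then by
density $r$ has an extension $r'$ that decides any given $\dot f(j)$ and
satisfies $r'\rest\nu_s\in G^s$. So, by elementarity, $M[G^s]$ contains a
function $g:\omega\to m$ and a sequence $p_s\geq r_0\geq r_1\geq\cdots$ in
$\Pe_\gamma$ such that
$$r_j\rest\nu_s\in G^s\quad\mbox{and}\quad r_j\Vdash\dot f(j)=g(j).$$
Since $\bar x$ is an $n$-gap in $V[G^s]$, elementarity and (i) give
$\alpha<\delta$ with $x_\alpha\cap g$ infinite. Hence $g(j)=x_\delta(j)$ for some
$j>s$. Put $p_{s+1}=r_j$. As $\Pe_{\nu_{s+1}}/G^s$ is semiproper, it has an
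$M[G^s]$-semigeneric condition below $p_{s+1}\rest\nu_{s+1}$. Back in $V$, take
names for these two objects, and let $q_{s+1}$ be $q_s$ followed by the name for
the semigeneric condition. Then (i)--(iii) hold for $s+1$.

Let $q=\bigcup_sq_s\in\Pe_\gamma$. We claim that $q$ forces every $\dot p_s$ into
the generic filter. Indeed, suppose $r\leq q$ and $r\rest\nu_s$ decides that
$\dot p_s=p^*$. By (ii) and (iii), $r\rest\nu_t$ forces $p^*\rest\nu_t\in G^t$ for
all $t\geq s$, and so $r\rest\nu_t\leq p^*\rest\nu_t$. By (i) and (ii), the
support of $p^*$ is contained in $\min(\gamma,\delta)$. Thus $r\leq p^*$, and the
claim follows, since such $r$ are dense below $q$. Therefore $q\leq p$, and by
(iii) $q$ forces that $x_\delta\cap\dot f$ is infinite.
\end{proof}

We shall use revised countable support (RCS) iterations of non-trivial
semiproper posets in which each $\Pe_{\alpha+1}$ forces
$|\Pe_\alpha|\leq\aleph_1$. We recall the facts that are established in proving
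that these iterations are semiproper (see \cite[Chapter X]{Sh} and
\cite[Chapter 37]{Je}). All the $\Pe_\beta$, and all the quotients
$\Pe_\beta/G_\alpha$, are semiproper. At a limit $\lambda$, one of the following
occurs.
\begin{enumerate}
\item[(A)] $\lambda>\omega_1$ is regular, and $\Pe_\lambda$ is the direct limit
and has the $\lambda$-cc.
\item[(B)] For some $\alpha<\lambda$, the cofinality $\gamma$ of $\lambda$ in
$V[G_\alpha]$ is $\omega$ or $\omega_1$. If
$\langle\alpha_\nu:\nu<\gamma\rangle\in V[G_\alpha]$ is increasing, continuous and
cofinal in $\lambda$, with $\alpha_0=\alpha$, then $\Pe_\lambda/G_\alpha$ is
equivalent to a countable-support iteration of length $\gamma$ whose stages are
equivalent to the posets $\Pe_{\alpha_\nu}/G_\alpha$.
\end{enumerate}

\begin{lemma}\label{rcs}
If every iterand of such an RCS iteration is forced to preserve the $n$-gap
$\bar x$, then the whole iteration preserves $\bar x$.
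\end{lemma}

\begin{proof}
We argue by induction on the length, the successor step being clear. In case (A)
every real appears at an earlier stage. In case (B) we apply Lemma \ref{limit} in
$V[G_\alpha]$.
\end{proof}

\section{On fragments of $MM$}

\begin{definition}
Let $\Gamma_n$ be the class of posets that preserve both stationary subsets of
$\omega_1$ and $n$-gaps. $MM_n$ is the forcing axiom for all posets in $\Gamma_n$.
\end{definition}

The class $\Gamma_n$ is closed under taking cones and under two-step iterations.

\begin{theorem}\label{consequences}
Let $3\leq n\leq\omega$, and assume $MM_n$.
\begin{enumerate}
\item The forcing axiom holds for every finite iteration in which each iterand
has $Pr_n$, or is Y-proper, or preserves stationary subsets of $\omega_1$ and adds
no reals. In particular, $MA(Pr_n)$ and the Y-proper forcing axiom hold.
\item $PID$, the Mapping Reflection Principle, the Strong Reflection Principle and
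$OCA$ hold, and so does Baumgartner's axiom that all $\aleph_1$-dense sets of
reals are isomorphic.
\item $MA(\mbox{binary ccc})$ holds, and hence so does $\mathcal K_2$.
\item A poset satisfies the forcing axiom on all of its cones if and only if it
belongs to $\Gamma_n$.
\item For each $k$ with $2\leq k<n$, $MA(\lk{k})$ is equivalent to $MM$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): By Lemma \ref{classes}, all these posets are in $\Gamma_n$.

\medskip

(2): The first three principles follow from the forcing axiom for stationary set
preserving posets that add no reals, by \cite{To2}, \cite{Mo} and \cite{FJ},
respectively. For the other two, force first with the $\sigma$-closed collapse of
the continuum to $\aleph_1$, so that CH holds.

An open graph on a separable metric space that is not countably chromatic remains
so after the collapse. Under CH, such a graph has an uncountable set of vertices
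whose finite cliques form a ccc poset \cite[Theorem 4.4]{To1}. By Lemmas
\ref{open} and \ref{classes}, the two-step iteration is in $\Gamma_n$. The forcing
axiom, applied below a condition given by $(\dagger)$, produces an uncountable
clique. This is $OCA$.

If $A$ and $B$ are $\aleph_1$-dense, then under CH they have partitions into
countable dense sets $A_\alpha$ and $B_\alpha$, $\alpha<\omega_1$, such that the
finite increasing functions contained in $\bigcup_\alpha(A_\alpha\times B_\alpha)$
form a ccc poset \cite{Bau}. This poset adds an isomorphism from $A$ onto $B$. Its
conditions are the finite cliques of the open graph that joins $(a,b)$ to
$(a',b')$ when $(a-a')(b-b')>0$. So the iteration is again in $\Gamma_n$, and
meeting $\aleph_1$ dense sets gives an isomorphism.

\medskip

(3): This follows from Corollary \ref{allPr2}. For $\mathcal K_2$, apply
$(\dagger)$ to the binary poset of finite homogeneous sets.

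\medskip

(4): If a condition forces that a stationary subset of $\omega_1$ becomes
non-stationary, then the forcing axiom fails below it \cite{FMS}. Suppose instead
that $\bar x$ is an $n$-gap, and $p$ forces that $\dot f:\omega\to m$ has finite
intersection with every $x_\alpha$. Consider the dense sets below $p$ that decide
$\dot f(j)$, for $j<\omega$, and those that decide a bound for
$dom(\dot f\cap x_\alpha)$, for $\alpha<\omega_1$. A filter meeting all of them
would interpret $\dot f$ as a function contradicting (b).

\medskip

(5): Under $MA(\lk{k})$ there are no $n$-gaps, by Lemma \ref{failure}. So
$\Gamma_n$ is the class of all stationary set preserving posets. The converse is
trivial.
\end{proof}

We come now to the main theorem.

\begin{theorem}\label{main}
Let $3\leq n\leq\omega$, and suppose $\kappa$ is supercompact. Then there is a
semiproper, $\kappa$-cc forcing extension in which $MM_n$ holds and there is an
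$n$-gap. In this extension all the conclusions of Theorem \ref{consequences} hold,
while $MA(\lk{k})$ fails for every $k$ with $2\leq k<n$.
\end{theorem}

\begin{proof}
Begin by adding $\aleph_1$ Cohen reals. This keeps $\kappa$ supercompact and, by
Lemma \ref{cohen}, provides an $n$-gap $\bar x$. Call the resulting model $V$, and
let $\ell:\kappa\to V_\kappa$ be a Laver function.

Define an RCS iteration $\langle\Pe_\alpha:\alpha\leq\kappa\rangle$ as follows. At
stage $\alpha$, force with $\ell(\alpha)$ if it is a $\Pe_\alpha$-name for a
semiproper poset that preserves $\bar x$. Whether or not this is the case, then
force with the $\sigma$-closed collapse of $|\Pe_\alpha|+2^{\aleph_0}$ to
$\aleph_1$. The poset $\Pe_\kappa$ is semiproper and $\kappa$-cc, and it preserves
$\bar x$ by Lemma \ref{rcs}. Let $G$ be $\Pe_\kappa$-generic.

The rest is the argument of \cite{FMS}. In $V[G]$, let $\Qu$ be a semiproper poset
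that preserves $\bar x$, let $D_\xi$, $\xi<\omega_1$, be dense subsets of $\Qu$,
and let $\dot S$ be a $\Qu$-name for a stationary subset of $\omega_1$. Choose a
name $\dot\Qu$ for $\Qu$ that is forced to be semiproper and to preserve $\bar x$.
Let $e:V\to N$ be a supercompactness embedding with critical point $\kappa$ and
$e(\ell)(\kappa)=\dot\Qu$, with $N$ closed under sufficiently long sequences. Then
$N$ agrees that $\dot\Qu$ has these two properties, and $e(\bar x)=\bar x$. Hence
$e(\Pe_\kappa)$ factors as $\Pe_\kappa*\dot\Qu*\dot{\mathbb R}$, where
$\dot{\mathbb R}$ is semiproper in the corresponding extension of $N$.

Take $H*K$ generic for $\Qu*\dot{\mathbb R}$ over $V[G]$, and lift $e$ to an
embedding of $V[G]$ into $N[G*H*K]$. In the latter model, $e[H]$ generates a filter
on $e(\Qu)$ that meets every $e(D_\xi)$. This filter interprets $e(\dot S)$ as
$\dot S^H$, which is still stationary because $\mathbb R$ is semiproper. By
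elementarity, $V[G]$ has a filter on $\Qu$ that meets every $D_\xi$ and interprets
$\dot S$ as a stationary set.

This applies in particular to all $\sigma$-closed $\Qu$, so $V[G]$ satisfies
$MA^+(\sigma\mbox{-closed})$. By \cite{FMS}, that axiom implies that every
stationary set preserving poset is semiproper. Thus every poset in $\Gamma_n$ is
semiproper and preserves $\bar x$, and so $MM_n$ holds in $V[G]$. The failure of
$MA(\lk{k})$ is given by Lemma \ref{failure}.
\end{proof}

\begin{corollary}
Assume that a supercompact cardinal is consistent, and let $k\geq2$. Then
$MA(Pr_{k+1})$, together with the Y-proper forcing axiom, $OCA$, $PID$,
Baumgartner's axiom, the Strong Reflection Principle and $\mathcal K_2$, does not
imply $MA(\lk{k})$.
\end{corollary}

For ccc posets no large cardinal is needed, and the continuum can be large.

\begin{theorem}\label{ccc}
Let $3\leq n\leq\omega$, let $\theta>\aleph_1$ be regular, and let
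$\lambda=\lambda^{<\theta}$. There is a ccc forcing extension in which:
\begin{enumerate}
\item $2^{\aleph_0}=\lambda$, there is an $n$-gap $\bar x$, and $MA_{<\theta}$
holds for all ccc posets that preserve $\bar x$.
\item $MA_{<\theta}(Pr_n)$, $MA_{<\theta}(\mbox{Y-c.c.})$ and
$MA_{<\theta}(\mbox{binary ccc})$ hold.
\item $MA(\lk{k})$ fails for every $k$ with $2\leq k<n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Obtain $\bar x$ from Lemma \ref{cohen}. Then carry out a finite-support iteration
of length $\lambda$, with the usual bookkeeping, which presents cofinally often
each name for a poset of size less than $\theta$. We force with the poset presented
if it satisfies $(\ast)$ for $\bar x$, and with the trivial poset otherwise.

By induction, each $\Pe_\alpha$ satisfies $(\ast)$. At successors this follows from
Lemma \ref{criterion}. At a limit $\alpha$, thin out the given conditions $p_\xi$
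so that their supports form a $\Delta$-system, with root contained in some
$\beta<\alpha$. Apply $(\ast)$ for $\Pe_\beta$ to the conditions
$p_\xi\rest\beta$. The resulting lower bound extends to a lower bound in
$\Pe_\alpha$, because the supports are disjoint from $\beta$ on. So $\bar x$ is an
$n$-gap in the final model, where $2^{\aleph_0}=\lambda$ by the usual count.

In that model, suppose $\Qu$ satisfies $(\ast)$, and fewer than $\theta$ dense sets
are given. Take a subposet $\Qu'$ of size less than $\theta$ in which these sets
are dense, and in which every finite set that has a lower bound in $\Qu$ has one in
$\Qu'$. Then $\Qu'$ satisfies $(\ast)$. An isomorphic copy of $\Qu'$, with the
dense sets, lies in an intermediate model, since $cf(\lambda)\geq\theta$. The
property $(\ast)$ passes down to all intermediate models containing this copy,
because its witnesses are finite. So the iteration adds a filter meeting the given
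sets. This proves (1). Now (2) follows from Lemma \ref{classes} and Corollary
\ref{allPr2}, and (3) from Lemma \ref{failure}.
\end{proof}

The range of the parameters in Theorems \ref{main} and \ref{ccc} is best possible.
For finite $k\geq n$ every $\sigma$-$k$-linked poset has $Pr_n$, so $MA(\lk{k})$
holds in both models. Nor can $Pr_n$ be replaced by $Pr_2$ while keeping any
failure of $MA$. Indeed, by Lemma \ref{antichain} and $(\dagger)$,
$MA(\mbox{binary ccc})$ implies that every ccc poset has $Pr_2$, and together with
$MA(Pr_2)$ it therefore gives $MA$.

All our models satisfy $MA(Pr_\omega)$, and hence $MA$ for the measure algebra. We
do not know whether $MA(\mbox{binary ccc})$ is consistent with the failure of $M\!A$
for that poset.

\end{document}
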